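# A proof of the Enomoto–Ota conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto and Ota conjectured in 2000 that every graph of order $n$ with $\sigma_2\ge n+k-1$ can be partitioned into $k$ paths with prescribed orders and prescribed initial vertices. We prove this for all $n$ and $k$. We also show that the degree condition is not needed at the prescribed vertices, provided they can be matched into the rest of the graph. The proof is elementary and uses no outside result except Hall's theorem.

## 1. Introduction

Let $\sigma_2(G)$ be the minimum degree sum of two nonadjacent vertices of $G$. We prove the following statement, conjectured by Enomoto and Ota [2].

**Theorem A.** Let $G$ be a graph of order $n=n_1+\dots+n_k$, where the $n_i$ are positive integers, and suppose $\sigma_2(G)\ge n+k-1$. For any distinct vertices $x_1,\dots,x_k$ there are vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ starts at $x_i$ and has $n_i$ vertices.

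The best previous results were the following.

- Enomoto and Ota [2] proved the case $k\le3$, and the case where almost all $n_i$ are at most $5$.
- Kawarabayashi [4] obtained the conclusion when $\sigma_2(G)\ge\sum_i\max\{\lfloor 4n_i/3\rfloor,n_i+1\}-1$.
- For large graphs, Magnant and Martin [5] found paths of approximately the prescribed orders. Hall, Magnant and Wang [3] proved a non-spanning version.
- Coll, Halperin, Magnant and Salehi Nowbandegani [1] used the regularity lemma to prove the conjecture when $n$ is sufficiently large in terms of $k$.

The bound is sharp. Let all $n_i$ be odd, with $n>k$. Completely join an independent set of order $(n-k+2)/2$ to a clique of order $(n+k-2)/2$ containing the $x_i$. Then $\sigma_2=n+k-2$, but the paths can cover only $(n-k)/2$ vertices of the independent set.

We deduce Theorem A from a stronger result. Call $x_1,\dots,x_k$ the *roots*, and let $m=n-k$ be the number of non-roots.

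**Theorem B.** Suppose that the roots can be matched to distinct non-root neighbours, and that any two nonadjacent non-roots have degree sum at least $n+k-1$. Then for all positive integers $m_1,\dots,m_k$ with sum $m$ there are vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ starts at $x_i$ and has $m_i$ edges.

**Outline.** We take a path system in which one path is too short. Repeated minimisation produces a set $K$, the *core*, consisting of the uncovered vertices and final segments of the paths. The degree condition makes $K$ dense enough to be rearranged almost freely. This lets us find $a\in K$ that is adjacent to at most about a third of the vertices outside $K$. We then move $a$ into a path and relocate the displaced vertices one at a time.

The local tools are Ore's crossing argument [6], Pósa's rotations [7], and a replacement count in the style of Sauer and Spencer [8].

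## 2. Preliminaries

We say that $v$ *misses* $w$ if they are distinct and nonadjacent. Let $f(v,X)$ be the number of vertices of $X$ that $v$ misses, and put $f(v)=f(v,V(G))$. The degree condition for a nonadjacent pair reads
$$f(v)+f(w)\le m-1. \tag{1}$$

*Theorem B implies Theorem A.* Delete the roots with $n_i=1$. This preserves $m$ and (1), so we may assume $m\ge k\geq1$. Suppose a set $X$ of roots has fewer than $|X|$ non-root neighbours. Then some non-root $v$ misses all of $X$. For $x\in X$ we get $f(x)+f(v)\ge(m-|X|+1)+|X|$, contradicting (1). Hall's theorem now gives the required matching. ∎

From now on we assume the hypotheses of Theorem B. A non-root $v$ is *low* if $2f(v)\ge m$, and *high* otherwise. By (1), the low vertices form a clique.

Paths are oriented away from their roots. We write $v^+$ and $v^-$ for successor and predecessor, and $e(Q)$ for the number of edges of a path $Q$. Its last vertex is its *tail*. Let $w,u$ be vertices outside $Q$.

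- $w$ *fits into* $Q$ if it is adjacent to two consecutive vertices of $Q$. If it does not fit, then $f(w,Q)\ge e(Q)/2$. If it also misses an end of $Q$, then $f(w,Q)\ge(e(Q)+1)/2$.
- $w$ *can replace* a non-root $z\in Q$ if it is adjacent to each neighbour of $z$ along $Q$.
- A *$(w,u)$-crossing* is a vertex $p\in Q$ with $w\sim p$ and $u\sim p^+$. If $t$ is the tail, there are at least $e(Q)-f(w,Q-t)-f(u,Q)$ crossings.
- If $w$ is adjacent to the tail $t$ of $Q=x\dots t$ and to another vertex $p$ of $Q$, then *rotation at $p$* gives the path $x\dots p\,w\,t\dots p^+$.

**Lemma 1.** Suppose $w$ does not fit into $Q$ and cannot replace any interior vertex of $Q$ that is adjacent to $u$. Then
$$3f(w,Q)+f(u,Q)-2e(Q)\ge g,$$
where $g$ is the number of vertices after the last neighbour of $w$ on $Q$. If $w$ has no neighbour on $Q$, the left side is at least $3$.

*Proof.* Give $v\in Q$ the weight $3f(w,\{v\})+f(u,\{v\})-2$. The left side is $2$ plus the total weight. Neighbours of $w$ have weight at least $-2$, and other vertices have weight at least $1$.

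Between successive neighbours of $w$ lie either at least two vertices, or one vertex missed by $u$. In both cases these have total weight at least $2$. So each neighbour of $w$ except the last is compensated by the gap that follows it. ∎

## 3. An optimal near-solution

A *state* is a system of disjoint paths $P_j$ starting at $x_j$, with $1\le e(P_j)\le m_j$, and with $e(P_j)=m_j$ for all but at most one $j$. Its uncovered vertices are *spare*.

Suppose Theorem B fails for $G$ and these roots. Choose failing lengths with $m_1+\dots+m_{k-1}$ minimum. Every state then has exactly one *short* path $P=v_0\dots v_e$.

Let $u=v_e$ and let $w$ be spare. If $u\sim v_i$ and $w\sim v_{i+1}$ for some $i<e$, then
$$v_0\dots v_i\,v_e\dots v_{i+1}\,w \tag{2}$$
is a longer path. If there is no such $i$, then $f(u,P)+f(w,P)\ge e$.

Suppose first that $m_1=\dots=m_{k-1}=1$. States exist by the matching hypothesis. Take one with $P_k$ longest, and let it have $r$ spare vertices. Then $u$ misses all spare vertices, and (2) is impossible. No $P_j$ with $j<k$ has a $(w,u)$-crossing, since $w$ could then replace a neighbour of $u$. Thus $f(u)+f(w)\ge r+e+k-1=m$, contradicting (1).

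So $m_i\ge2$ for some $i<k$. By minimality there is a solution with $m_i,m_k$ replaced by $m_i-1,m_k+1$. Deleting the tail of its $k$th path gives a state with exactly one spare vertex.

The next choice prevents low vertices from being spare. The *rank* of a state with short path $v_0\dots v_e$ is the largest of $0$ and the following numbers:

- $3i$, if $v_i$ is low and $i=e$;
- $3i+1$, if $i<e$ and, for some $h<i$, the vertex $v_h$ is low and $v_{h-1}\sim v_i$;
- $3i+2$, if $v_i$ is low and $i<e$.

A state is *optimal* if it has maximum rank $\rho$ and, subject to this, the minimum number $r$ of spare vertices. If $\rho=0$, then $r=1$. Fix an optimal state, renumber so that its short path is $P_1$, and call its tail $u$. Let $\mathcal S_0$ be the set of optimal states whose short path starts at $x_1$ and ends at $u$.

If $\rho>0$, put $\lambda=\lfloor\rho/3\rfloor$ and call $v_\lambda$ *guarded*. If $\rho=3\lambda+1$, fix a corresponding $h$ and call $v_{h-1}$ and $v_h$ guarded too. Appending a vertex to $P_1$ does not lower the rank. Neither does replacing an unguarded non-root of $P_1$ by one or two vertices.

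**Lemma 2.** In every state of $\mathcal S_0$, every spare vertex $w$ is high, misses $u$, does not fit into $P_1$, and satisfies $f(u,P_1)+f(w,P_1)\ge e(P_1)$.

*Proof.* Suppose $\rho=0$. Lengthening $P_1$ by $w$ would give a solution, so the last three assertions hold. By (1), some $P_j$ with $j\ne1$ has a $(w,u)$-crossing $p$. Use $P_1p^+$ and $x_j\dots pw$ in place of $P_1$ and $P_j$. If $w$ were low, this would give a solution or a state of positive rank.

Now suppose $\rho>0$. By optimality, $w$ misses $u$. The set $\{v_0,\dots,v_\lambda\}$ has a spanning path $\Pi$ from $x_1$ to a low vertex $v^*$. It is $v_0\dots v_{h-1}v_\lambda\dots v_h$ if $\rho=3\lambda+1$, and $v_0\dots v_\lambda$ otherwise.

By maximality of $\rho$, no path from $x_1$ inside $V(P_1)\cup\{w\}$ has $\lambda+1$ edges and a low tail. Hence $w$ is high and does not fit into $\Pi$. If $\lambda<e$, then $u$ does not fit into $\Pi$ either. If $\rho=3\lambda+1$, both $u$ and $w$ miss $v^*$, since appending one of them to $\Pi$ would raise the rank.

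It follows that $w$ does not fit into $v_0\dots v_\lambda$. Inserting it later in $P_1$ would keep the rank and reduce $r$. So $w$ does not fit into $P_1$.

If $\lambda=e$, any path (2) would raise the rank, and the inequality follows. If $\lambda<e$, then (2) is impossible for $i\ge\lambda$. The indices $i>\lambda$ contribute at least $e-\lambda-1$ to $f(u,P_1)+f(w,P_1)$, and $\Pi$ contributes at least $\lambda$. If $u$ misses $v^*$, then $\Pi$ contributes at least $\lambda+1$. Otherwise $v^*=v_\lambda$, and the index $i=\lambda$ shows that $w$ misses $v_{\lambda+1}$. Either way the total is at least $e$. ∎

## 4. The core

Let $K_0$ be the set of non-roots, and call its members adjacent to $u$ the *$0$-markers*. Given $\mathcal S_i$, $K_i$ and the $i$-markers, continue as follows.

For a state in $\mathcal S_i$, consider its spare vertices together with, on each $P_j$ with $j\ne1$, the longest final segment that lies in $K_i$ and contains no $i$-marker. Choose a state for which this set is smallest, and call the set $K_{i+1}$.

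Let $\mathcal S_{i+1}\subseteq\mathcal S_i$ consist of all states obtained from the chosen one by rearranging $K_{i+1}$, keeping all path lengths and the positions of all other vertices. The *$(i+1)$-markers* are the vertices of $K_{i+1}$ that are spare in no state of $\mathcal S_{i+1}$.

The sets $K_i$ decrease strictly as long as there are markers. Stop at the first $i\ge1$ with no markers. Call $K=K_i$ the *core*, and call the states of $\mathcal S_i$ *standard*. Every vertex of $K$ is spare in some standard state, so it is high and misses $u$.

In a standard state write $P_j=F_jS_j$, where $S_j$ is the part in $K$. The *stem* $F_j$ is the same in all standard states. Let $z_j$ be its tail, and put
$$e_j=e(F_j),\qquad s_j=|S_j|,\qquad J=\{j:s_j\ge1\},\qquad q(w)=f(w,K).$$
For $I\subseteq J$ put $Z_I=\{z_j:j\in I\}$, and let $Z=Z_J$. We have $F_1=P_1$, $|K|=r+\sum s_j$ and $m=|K|+\sum e_j$.

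A non-root $v\notin K$ has *level* $i$ if $v\in K_i\setminus K_{i+1}$. The construction gives the following principle.

**Rigidity.** Let $v$ be a vertex of level $i$ on $F_j$, where $j\ne1$. The last vertex $z$ of level $i$ on $F_j$ is an $i$-marker. Suppose a state is obtained from a standard state by rearranging $K$ and the vertices of $F_j$ from $v$ onwards. This state lies in $\mathcal S_i$, so none of its spare vertices is an $i$-marker. By minimality of $|K_{i+1}|$, no $i$-marker on its $j$th path is closer to the tail than $z$ was.

In particular, **no vertex of $K$ fits into a stem**. For $j\ne1$, inserting it and deleting the tail of $P_j$ would violate rigidity. For $j=1$, use Lemma 2. Also, no vertex of $K$ can replace a neighbour of $u$ in the interior of $F_j$, for $j\ne1$.

For $w\in K$ define
$$\beta_j(w)=3f(w,F_j)+f(u,F_j)-2e_j.$$
Lemma 2 gives $\beta_1(w)\ge1$. For $j\ne1$, Lemma 1 gives $\beta_j(w)\ge0$, with strict inequality if $w$ misses $z_j$. Adding $2f(w)\le m-1$ and $f(u)+f(w)\le m-1$ yields
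$$|K|\ge3q(w)+2+\sum_j\beta_j(w). \tag{3}$$

Call $j$ *heavy for $w$* if $f(u,F_j)+f(w,F_j)<e_j$. Since $u$ misses all of $K$, inequality (1) shows that every $w\in K$ has a heavy index. By Lemma 2, this index is not $1$.

For $I\subseteq J$, let $\tau(I)$ be the maximum of
$$q(w_1)+q(w_2)+q(w_3)+\bigl|\{j\in I: z_j\text{ misses some }w_i\}\bigr|$$
over $w_1,w_2,w_3\in K$, not necessarily distinct. The residue of $\beta_j(w)$ modulo $3$ does not depend on $w$. Hence $\sum_i\beta_j(w_i)$ is at least $3$ whenever it is positive. Averaging (3) over $w_1,w_2,w_3$ gives
$$\tau(J)\le|K|-3. \tag{4}$$

## 5. Rearranging the core

A *filling* of $I\subseteq J$ from a vertex set $X$ is a family of disjoint nonempty paths $T_j\subseteq X$, for $j\in I$, such that the first vertex of $T_j$ is adjacent to $z_j$.

**Lemma 3.** Let $K'\subseteq K$ and $I\subseteq J$ satisfy $\tau(I)\le|K'|-2$. Let $(T_j)$ be a filling of $I$ from $K'$.

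**(a)** There is a filling from $K'$ with any prescribed orders that are at least the $|T_j|$ and have sum at most $|K'|$. One chosen vertex can be kept in its position. If this is the first vertex of some $T_j$, we may waive its adjacency to $z_j$ in both fillings.

**(b)** If $a\in K\setminus K'$ and $|T_j|\ge2$, there is a filling from $K'$ with the same orders whose $j$th path ends at a neighbour of $a$.

**(c)** Suppose the filling uses all of $K'$, and $T_j$ ends at $c$. Let $y\notin K'\cup Z_I$ satisfy $f(y,K'\cup Z_I)+f(c,K')<|K'|$. Then there is a filling from $K'\cup\{y\}$ in which the $j$th order is increased by one and the others are unchanged.

*Proof.* (a) Let $c$ be the tail of a path that is too short. If $c$ has an unused neighbour in $K'$, append it. Otherwise take any unused $w\in K'$. The number of neighbours of $c$ in $K'$ is at least
$$|K'|-1-q(c)\ge2q(w)+f(w,Z_I)+1.$$
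On the paths $z_iT_i$, at most $2q(w)-1+f(w,Z_I)$ vertices of $K'$ cannot be replaced by $w$. Here we use that the non-neighbour $c$ of $w$ is a tail. So $w$ can replace at least two neighbours of $c$. Replace one that is not the chosen vertex, append it after $c$, and repeat.

(b) Let $t$ be the tail of $T_j$. If $z_jT_j$ has a vertex $v$ with $t\sim v$ and $a\sim v^+$, reverse the segment after $v$. So we may assume
$$|T_j|\le f(t,T_j\cup\{z_j\})+f(a,T_j).$$
Since $q(a)+q(t^-)+q(t)+f(t,Z_I)<|K'|$, some $b\in K'\setminus T_j$ is adjacent to $a$ and $t^-$ and is not the first vertex of a $T_i$ with $z_i\not\sim t$. Put $b$ in place of $t$.

If $b$ was unused, we are done. If $b$ was the first vertex of $T_i$, replace $T_i$ by the single vertex $t$. Otherwise cut its old path just before $b$. Restore the orders by (a), keeping $b$ in position.

(c) By hypothesis, on some path $z_iT_i$ the vertex $y$ has $d\ge f(c,T_i)+2$ neighbours. Let $D$ be the segment strictly between the first and last of them.

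Suppose $i\ne j$ and $c$ misses all of $D$. Then $|D|\le f(c,T_i)\le d-2\le|D|$. So $y$ fits into $z_iT_i$, and $c$ is adjacent to the tail of $T_i$. Insert $y$ and move this tail after $c$.

In all other cases replace $D$ by $y$. If $i\ne j$, also append to $T_j$ a neighbour of $c$ from $D$. Now only $T_i$ can be too short, and it contains $y$ before its tail $c'$.

Lengthen $T_i$ as in (a), with one change. At a neighbour $z\in T_i\cap K'$ of $c'$, use the path $\dots z\,c'\dots z^+w$ instead of a replacement, provided $z^+\ne y$ and $z^+\sim w$. The vertex $y$ blocks only one choice of $z$, so the count in (a) still leaves a choice. The tail stays in $K'$, and we can repeat. ∎

**Lemma 4.** Let $w\in K$ and $j\ne1$.

**(a)** If $e_j\ge1$, then $w$ misses $z_j^-$. Consequently $\beta_j(w)\ge2$ whenever $w$ misses $z_j$.

**(b)** If $s_j\ge2$, then $w$ misses the three vertices preceding $z_j$, as far as they exist.

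**(c)** If $s_j\ge2$ or $w\sim z_j$, then $F_j$ has no $(w,u)$-crossing.

**(d)** If $l$ is heavy for $w$, then $s_l\le1$, $w$ misses $z_l$, and $e_l\ge4$. Moreover,
$$\tau(J)\le|K|-4,\qquad \tau(J\setminus\{l\})\le|K|-5.$$

*Proof.* Start from a standard state in which $w$ is spare.

(a) Suppose $w\sim z_j^-$. If $s_j=0$, replace $z_j$ by $w$. Otherwise restart the $j$th path of the filling $(S_i)$ as the single vertex $w$. By (4) and Lemma 3(a), we can enlarge it to order $s_j+1$ while keeping $w$ first. Attach it after $z_j^-$. In both cases $z_j$ becomes spare, contradicting rigidity. The consequence follows from Lemma 1.

(b), (c) If $s_j\ge2$, apply Lemma 3(b) with $K'=K-w$ to make $w$ adjacent to the tail of $P_j$. For a neighbour $p\in F_j-z_j$ of $w$, rotate at $p$ and make $p^+$ spare. By Lemma 2, $p^+$ misses $u$, so there is no crossing. The same argument proves (c) when $s_j=0$ and $w\sim z_j$.

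If $s_j\ge2$ and $p$ is among the three vertices preceding $z_j$, every vertex of $p^+\dots z_j$ is now spare or within distance $1$ of the tail. Before, each had distance at least $2$. This contradicts rigidity and proves (b).

Finally let $s_j=1$ and $w\sim z_j$. A crossing $p$ gives the path $x_j\dots p\,w\,z_j\dots p^+$. It has the correct length and ends at a $0$-marker, contradicting rigidity.

(d) The stem $F_l$ has a $(w,u)$-crossing, so the first two assertions follow from (c). By (a), $f(w,F_l)\ge e_l/2+1$. Hence $f(u,F_l)\le e_l/2-2$, and $e_l\ge4$.

We claim that $\beta_l(w')\ge2$ for every $w'\in K$. If $w'$ misses $z_l$, use (a). Otherwise (c) gives $f(w',F_l)\ge e_l-f(u,F_l)$, so $\beta_l(w')\ge e_l-2f(u,F_l)\ge4$. Thus the index $l$ contributes at least $2$ to the average that gave (4). Both bounds follow. ∎

**Lemma 5.** There is a nonempty set $K^\circ\subseteq K$ such that every $a\in K^\circ$ has the following properties.

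**(a)** $|K^\circ|\ge3(q(a)+1)$.

**(b)** For every $b\in K-a$, every $I\subseteq J$ has a filling from $K\setminus\{a,b\}$ with any prescribed positive orders of sum at most $|K|-2$.

*Proof.* By (3) and Lemma 4(a),
$$|K|\ge3q(w)+3+2f(w,Z)\qquad(w\in K). \tag{5}$$
For nonempty $Y\subseteq Z$, let $N(Y)$ be its neighbourhood in $K$. Every vertex of $K$ can be spare, so $|N(Y)|\ge|Y|+1$. Call $Y$ *tight* if $|N(Y)|=|Y|+1<|K|$. For a tight $Y$, applying (5) to $w\notin N(Y)$ gives $|N(Y)|<|K|/2$.

If tight sets $Y,Y'$ have intersecting neighbourhoods, then $|N(Y)\cap N(Y')|\ge|Y\cap Y'|+1$, so $Y\cup Y'$ is tight. Thus the maximal tight sets $Y_1,\dots,Y_g$ have disjoint neighbourhoods. Let $Y^*$ be their union, and put $K^\circ=K\setminus N(Y^*)$. Then $|N(Y^*)|=|Y^*|+g\le2|Y^*|$.

Suppose $K^\circ$ is empty, so that $g\ge3$. Let $Y_1$ be smallest, of size $s$. For $w\in N(Y_1)$, inequality (5) gives $|Y^*|+g\ge3+2(|Y^*|-s)$. Since $|Y^*|\ge gs$, we obtain $(g-2)(s-1)\le-1$, a contradiction.

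Every $a\in K^\circ$ misses all of $Y^*$, so (5) gives (a). For (b), a subset of $Z_I$ violating Hall's condition in $K\setminus\{a,b\}$ would be tight and would have $a$ as a neighbour. Hence $Z_I$ can be matched into $K\setminus\{a,b\}$. Enlarge this filling using Lemmas 4(d) and 3(a). ∎

## 6. A core vertex with few neighbours on the stems

**Lemma 6.** Let $p,y,p'$ be consecutive vertices of a stem $F_j$, with $y$ unguarded. Suppose $a\in K^\circ$ is adjacent to $p$ and $p'$. Then every neighbour of $a$ in $K$ misses both $p$ and $p'$.

*Proof.* We first show that
$$2q(w)+f(y,K-a)+f(y,Z)\le|K|-3\qquad(w\in K). \tag{6}$$
In a standard state with $a$ spare, replace $y$ by $a$. The new state lies in $\mathcal S_0$, so Lemma 2 applies to $y$. Use primes for objects in this state, and define $\beta_i'(y)$ using the stems $F_i'$. The computation giving (3) also gives
$$|K|\ge3f(y,K-a)+2+\sum_i\beta_i'(y),\qquad \beta_1'(y)\ge1. \tag{7}$$

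For $i\ne1$ write $F_i=H_iM_i$, where $M_i=F_i\cap K_1$. Thus $H_i$ ends at the root or at a neighbour of $u$, and $u$ misses all of $M_i$. Since $u$ misses both $a$ and $y$, the new state also attains the minimum defining $K_1$. Therefore $y$ does not fit into $H_i'$, and cannot replace a neighbour of $u$ in its interior.

By Lemma 1, $\beta_i'(y)\ge3f(y,M_i')-|M_i|$. Hence $\beta_i'(y)\ge-|M_i|$. This last inequality is strict if $y$ misses $z_i$: either $z_i\in M_i'$, or $z_i$ is the tail of $H_i'$ and Lemma 1 gives an extra $1$.

Next, $\beta_i(w)\ge|M_i|/2$. This follows from Lemma 1 applied to $H_i$ if $f(w,M_i)\ge|M_i|/2$. Otherwise $f(w,M_i)=(|M_i|-1)/2$, and $w$ is adjacent to the first vertex of $M_i$. So $w$ misses the tail of $H_i$. It also misses the predecessor of that tail, if there is one, since it cannot replace a neighbour of $u$. Lemma 1 then gives $\beta_i(w)\ge2+(|M_i|-3)/2$.

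Thus $2\beta_i(w)+\beta_i'(y)$ is nonnegative, and it is positive if $i=1$ or $y$ misses $z_i$. It is a multiple of $3$, because $f(u,F_i')=f(u,F_i)$. Adding (7) to twice (3) proves (6).

Now suppose some $b\in K$ is adjacent to $a$ and to one of $p,p'$. Replace $y$ in $F_j$ by $a$ and $b$ in the appropriate order. If $j\ne1$, compensate at the tail: reduce $s_j$ by one if $j\in J$, and delete $z_j$ otherwise.

It suffices to fill all the required final segments from $(K\setminus\{a,b\})\cup\{y\}$. For $j=1$, this gives a solution or contradicts optimality. For $j\ne1$, the vertex $y$ is not a marker of its level, because $a$ can replace it. The last vertex of that level therefore lies after $y$. It becomes spare or moves closer to the tail, contradicting rigidity.

If $r\ge2$ or $j\in J$, Lemma 5(b) gives the filling. Otherwise the required orders are the $s_i$, with sum $|K|-1$. If they all equal $1$, then by (6) $y$ has a neighbour in $Z$. Attach $y$ there and use Lemma 5(b) for the rest. If some $s_i\ge2$, use Lemma 5(b) with $s_i$ reduced by one. Then add $y$ by Lemma 3(c), whose hypothesis follows from (6). ∎

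For $w\in K$ put $\mu_j(w)=3f(w,F_j)-2e_j$. Call an index $j\in J$ *special* if $e_j=1$, or if $e_j\ge2$ and $s_j\ge2$. For $j\ne1$ put
$$\kappa_j(w)=\begin{cases}1&\text{if $j$ is special},\\2&\text{if $j$ is not special and $w$ misses $z_j$},\\0&\text{otherwise.}\end{cases}$$

**Lemma 7.** Some $a\in K^\circ$ satisfies $\displaystyle\sum_j\mu_j(a)\ge-1+\sum_{j\ne1}\kappa_j(a)$.

*Proof.* Let $\omega(v)$ be the fraction of $K^\circ$ adjacent to $v$, and extend $\omega$ additively to vertex sets. The mean of $\mu_j$ over $K^\circ$ is $e_j+3-3\omega(F_j)$.

Two consecutive stem vertices have total weight at most $1$. Let $p,y,p'$ be consecutive, with $y$ unguarded. If $p$ and $p'$ have no common neighbour in $K^\circ$, the three have total weight at most $1$. Otherwise Lemmas 6 and 5(a) give $\omega(p),\omega(p')\le1/3$.

Consider a subpath $Q$ of a stem with no guarded vertex. While at least three vertices remain, we can remove from its front either one vertex of weight at most $1/3$, or three vertices of total weight at most $1$. Accounting for the remaining zero, one or two vertices gives
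$$3\omega(Q)\le|Q|+1+\omega(\text{tail of }Q)\le|Q|+2. \tag{8}$$

Apply the same procedure to $F_1-u$, except that when the second vertex is guarded we remove the first two. Each such step adds $1$ to the bound. There are at most two such steps, since two of the guarded vertices are consecutive whenever there are three. As $\omega(u)=0$, we get $3\omega(F_1)\le e_1+4$. So $\mu_1$ has mean at least $-1$.

If $j$ is special, Lemma 4(a),(b) and (8) give $3\omega(F_j)\le e_j+2$. So $\mu_j-\kappa_j$ has nonnegative mean.

For any other $j\ne1$, the same conclusion requires
$$3\omega(F_j)+2(1-\omega(z_j))\le e_j+3.$$
By Lemma 4(a), this is immediate if $e_j\le1$. Otherwise let $p=z_j^{--}$. Since $\omega(z_j^-)=0$, applying (8) to $x_j\dots p$ bounds the left side by $e_j+2+\omega(p)+\omega(z_j)$. Finally, $\omega(p)+\omega(z_j)\le1$ by the observation on three consecutive vertices. Summing the means proves the lemma. ∎

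## 7. Completing the proof

Fix $a$ as in Lemma 7, and write $\mu_j=\mu_j(a)$ and $\kappa_j=\kappa_j(a)$. Fix a standard state in which $a$ is spare, and let $l$ be heavy for $a$. By Lemma 4(d), $\kappa_l=2$. In particular $\sum_j\mu_j\ge1$.

Since $a$ misses $z_l$, the stem $F_l$ has at least two $(a,u)$-crossings. Let $p$ be the first. Then $u\sim p^+$, the vertex $a$ misses $p^+$ and $p^{++}$, and $a$ has a neighbour strictly between $p^{++}$ and $z_l$.

We move $p^+$ to the end of $P_1$. We will then restore all the other paths to their prescribed lengths without lowering the rank. This gives a solution or contradicts optimality, so it finishes the proof.

A *link* for a vertex $v$ is a vertex of $K$ adjacent to both $a$ and $v$. Let $\nu_i$ be the number of indices $j$ with $s_j=i$, and put $Z^1=\{z_j:s_j=1\}$. Call the core *shallow* if $r=1$, every $s_j\le2$, and $\nu_2\le q(a)$.

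**Lemma 8.** Suppose the core is shallow. If a non-root $v\notin K\cup Z$ misses $a$ and has no link, then it has at least two neighbours in $Z^1$.

*Proof.* Let $B$ be the union of the stems, $E=\sum e_j$, and $\delta=E-f(a,B)$. Then $E-3\delta=\sum\mu_j\ge1$. Since $a$ is high,
$$|K|\ge2q(a)+1+E-2\delta\ge2q(a)+\delta+2.$$
Hence $|Z^1|=|K|-1-2\nu_2\ge\delta+1$. On the other hand, $f(v,K)\ge|K|-q(a)$, so (1) applied to $v,a$ gives $f(v,B)\le\delta-1$. ∎

The next lemma fills a single vacancy at the end of a core segment.

**Lemma 9.** Let $K'\subseteq K$ and $I\subseteq J$ satisfy $\tau(I)\le|K'|-2$. Suppose disjoint paths from the roots cover all vertices but one and have the following form.

- For $j\notin I$, the path is $Q_j$.
- For $j\in I$, it is $Q_jT_j$, where $Q_j$ ends at $z_j$ and $(T_j)$ is a filling using exactly $K'$.
- All lengths are correct, except that one path, with index in $I$ and tail $c$, is one vertex short.
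- For $j\in I$, the vertex $c$ does not fit into $Q_j$. For $j\notin I$, at most three edges of $Q_j$ have both ends adjacent to $c$.

Then a solution exists.

*Proof.* Let $y$ be the uncovered vertex. We are done if $y\sim c$. For $j\notin I$, let $D_j$ be the initial segment of $Q_j$ ending at the last neighbour of $c$, if there is one.

While $y$ misses $c$ and fits into some $D_j$, insert it and remove the tail of $Q_j$, which becomes the new $y$. This preserves the hypotheses. It either uncovers a neighbour of $c$ or moves some neighbours of $c$ closer to their tail, so the process stops.

We may therefore assume that $y$ misses $c$ and fits into no $D_j$. We are also done if $y$ can replace a neighbour of $c$ on some $Q_j$ with $j\notin I$. If $y$ fits into $Q_j$ with $j\in I$, insert it. The required order of $T_j$ drops by one, and Lemma 3(a) completes the paths, with $j$ omitted if this order becomes zero. So assume neither is possible.

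For $j\in I$ we now have $f(y,Q_j-z_j)+f(c,Q_j)\ge e(Q_j)-\tfrac12$, so this integer is at least $e(Q_j)$. For $j\notin I$ we claim that
$$f(y,Q_j)+f(c,Q_j)\ge e(Q_j). \tag{9}$$
This is clear if $c$ has no neighbour on $Q_j$. If $y$ is adjacent to the tail, rotation at a $(y,c)$-crossing would free a neighbour of $c$ and give a solution. So in that case (9) holds too.

Suppose $y$ misses the tail. We have $2f(c,D_j)\ge e(D_j)-3$. Adding the inequality of Lemma 1 gives
$$f(y,D_j)+f(c,D_j)\ge e(D_j)-1,$$
with strict inequality if $D_j=Q_j$. If $D_j\ne Q_j$, then $c$ misses all of $Q_j-D_j$ and $y$ misses its tail. This proves (9).

Since $m=1+|K'|+\sum e(Q_j)$ and $c$ misses $y$, inequality (1) yields $f(y,K'\cup Z_I)+f(c,K')<|K'|$. Apply Lemma 3(c). ∎

By Lemma 4(d), there are two cases.

### Case 1: $s_l=1$

Let $t$ be the vertex of $S_l$, let $y=p^{++}$, and let $I=J\setminus\{l\}$. The vertex $a$ misses $t$, since otherwise rotation at $p$ would make $p^+$ spare.

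Choose $w\in K\setminus\{a,t\}$ as follows. If $r\ge2$ or some $s_j\ge2$, take a vertex that is not first on any $S_j$.

Otherwise the core is shallow. If $y$ has a link $b$, take $x_l\dots p\,a\,b\,y\dots z_l$ as the $l$th path, and finish by Lemma 5(b). If $y$ has no link, Lemma 8 gives $i\in I$ with $y\sim z_i$. In this situation let $w$ be the vertex of $S_i$, and replace it there by $y$.

By (4), some $b\in K\setminus\{a,t\}$ is adjacent to both $a$ and $t$, and is not the first vertex of an original $S_j$ with $z_j\not\sim w$. Take
$$x_l\dots p\,a\,b\,t\,z_l\dots y^+$$
as the $l$th path. It has the correct length. If $b$ is currently the first vertex of some $S_j$, restart that segment as the single vertex $w$.

If $y$ was placed after $z_i$, we now have a solution. Otherwise the first vertices form a filling of $I$ from $K'=K\setminus\{a,b,t\}$, and $\tau(I)\le|K'|-2$ by Lemma 4(d). If $r\ge2$, Lemma 3(a) finishes the proof.

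If $r=1$, use Lemma 3(a) to fill every position except the last position of one segment with $s_j\ge2$. Let $c$ be the tail of that segment. Outside the filling, only $pa$, $ab$, $bt$ and $tz_l$ can have both ends adjacent to $c$. By Lemma 4(c), $c$ is not adjacent to both $p$ and $z_l$. So Lemma 9 gives a solution.

### Case 2: $s_l=0$

Put $A=x_l\dots pa$ and $R=p^{++}\dots z_l$. Together these have the right number of vertices for the $l$th path, and the interior of $R$ contains a neighbour of $a$.

Write $y$ and $t$ for the current first and last vertices of $R$. If either is adjacent to $a$, join $R$ to $A$ and finish. If $y\sim t$, open the resulting cycle at a neighbour of $a$ and finish. Thus we may assume at every stage that $a,y,t$ are pairwise nonadjacent.

A *step* removes $y$ from the front of $R$, lets $y$ replace a neighbour $z\ne y$ of $t$, and appends $z$ after $t$. Here $z$ is a non-root outside $K\cup Z\cup\{p\}$, lying on $A$, on $R$, or on one of the other paths.

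To preserve the rank, guarded vertices may not be replaced, with the following exceptions when $\rho=3\lambda+1$. We may replace $v_\lambda$ if $y\sim v_{h-1}$, and a non-root $v_{h-1}$ if $y\sim v_\lambda$. The new vertex then becomes guarded.

If $z\sim a$, we finish. Otherwise the step moves the first neighbour of $a$ on $R$ closer to the front, and changes no $f(a,F_j)$ for $j\notin\{1,l\}$. (We keep the notation $F_j$ for these modified stems.) So only finitely many steps can occur. It remains to show that we can always finish or make a step.

If the core is shallow, call an end $v$ of $R$ *absorbable* if at least one of the following holds:

- $v$ has a neighbour in $Z^1$;
- $v$ fits into a stem $F_j$ with $s_j=1$;
- $f(v,K-a)<\nu_2$.

We make a step only in one of these two situations:

**(I)** neither end of $R$ has a link;

**(II)** the core is shallow and neither end of $R$ is absorbable.

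**Claim 1.** If neither (I) nor (II) holds, we can finish.

*Proof.* Suppose first that the core is not shallow. Join $A$ to an end of $R$ through a link $b$, and remove the other end of $R$. The $l$th path now has the correct length. If $r\ge2$, finish by Lemma 5(b).

If $r=1$, we find a filling from $K\setminus\{a,b\}$ with one vacancy, situated after a neighbour $c$ of $a$. If some $s_j\ge3$, use Lemma 5(b) with $s_j$ reduced by one, and then Lemma 3(b). Otherwise $\nu_2>q(a)$. Match $Z$ into $K\setminus\{a,b\}$ by Lemma 5(b). One of the $\nu_2$ vertices matched to a $z_j$ with $s_j=2$ is adjacent to $a$; call it $c$. Keep it in position and complete the other segments by Lemma 3(a).

All earlier steps were made under (I), so both ends of $R$ missed $c$ at each of them. Every edge created by a step contains one of those ends. Hence, outside the filling, only $pa$, $ab$ and the edge from $b$ to $R$ can have both ends adjacent to $c$. Lemma 9 gives a solution.

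Now suppose the core is shallow. Some end has a link and some end is absorbable. By Lemma 8, each end has at least one of these properties. So one end has a link $b$ and the other end $v$ is absorbable. Complete the $l$th path through $b$ as above, removing $v$.

If $v$ is adjacent to some $z_j\in Z^1$, or fits into its stem, use $v$ to complete the $j$th path. Then apply Lemma 5(b) to the rest. Otherwise $f(v,K-a)<\nu_2$. Match $Z$ into $K\setminus\{a,b\}$. Some $z_j$ with $s_j=2$ is matched to a neighbour $c$ of $v$. Keep $c$ in position, complete the other segments by Lemma 3(a), and append $v$ after $c$. ∎

**Claim 2.** Under (I) or (II), we can finish or make a step.

*Proof.* Suppose not. For a vertex set $X$ define
$$\Psi(X)=2f(y,X)+f(t,X)+3f(a,X)-3\bigl|X\setminus\{x_1,\dots,x_k\}\bigr|.$$
By (1) for the pairs $y,a$ and $t,a$,
$$\Psi(V(G))\le-3. \tag{10}$$

Every vertex that a step is permitted to replace either misses $t$ or lies next to a non-neighbour of $y$ on its path. Each non-neighbour of $y$ accounts for at most two such vertices. Therefore
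$$\Psi(F_j)\ge\mu_j\qquad(j\notin J\cup\{1,l\}). \tag{11}$$

Let $X_0$ be the union of the current first path, $A-a$ and $R$. It has $e_1+e_l$ non-roots. The same count covers all of them except at most three:

- The vertex $p$ may be lost.
- At most two guarded vertices are lost. Indeed, suppose there are three. If $y\sim v_{h-1}$, replacing $v_\lambda$ is permitted. Otherwise $v_h$ lies next to a non-neighbour of $y$.
- The two ends of $R$ are not lost. Their nonadjacency contributes $3$ to $2f(y,X_0)+f(t,X_0)$, and accounts for only one interior vertex of $R$.

So $2f(y,X_0)+f(t,X_0)\ge e_1+e_l-3$. Since $f(a,X_0)$ has not changed,
$$\Psi(X_0)\ge\mu_1+\mu_l-3. \tag{12}$$

We next prove that
$$\Psi(K)+\sum_{j\in J}\Psi(F_j)\ge\sum_{j\in J}(\mu_j-\kappa_j). \tag{13}$$
For $j\in J$ the count can lose only $z_j$. Thus $\Psi(F_j)\ge\mu_j-1$, and $\Psi(F_j)\ge\mu_j$ unless $e_j\ge1$, $y\sim z_j^-$ and $t\sim z_j$. By the definition of $\kappa_j$, we have $\Psi(F_j)\ge\mu_j-\kappa_j$ unless
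$$s_j=1,\qquad e_j\ge2,\qquad a\sim z_j,\qquad t\sim z_j,\qquad y\sim z_j^-. \tag{14}$$

Under (I), every vertex of $K$ has nonnegative $\Psi$. Suppose (14) holds, and let $w$ be the vertex of $S_j$. If $y\sim w$, move $y$ into the place of $z_j$ and append $z_j$ to $R$. Since $a\sim z_j$, we finish.

If $a\sim w$, take $x_j\dots z_j^-\,y\,y^+$ as the $j$th path. Delete $y,y^+$ from $R$ and append $z_j,w$ to it. Again an end of $R$ is adjacent to $a$, and we finish. So both $a$ and $y$ miss $w$, whence $\Psi(\{w\})\ge2$. This compensates for the loss at $z_j$ and proves (13) under (I).

Under (II), we have $\Psi(\{a\})=0$, and each of $a,y,t$ misses at least $\nu_2$ vertices of $K-a$. Therefore
$$\Psi(K)\ge6\nu_2-3(\nu_1+2\nu_2)=-3\nu_1.$$
If $s_j=1$, both $y$ and $t$ miss $z_j$, and neither fits into $F_j$. Hence
$$\Psi(F_j)\ge\mu_j-e_j+3\left\lceil\frac{e_j+1}{2}\right\rceil\ge\mu_j+3-\kappa_j,$$
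where we use $\kappa_j=1$ when $e_j=1$. This proves (13) under (II).

Finally, add (11), (12) and (13). Since $l\notin J$ and $\kappa_l=2$, Lemma 7 gives
$$\Psi(V(G))\ge\sum_j\mu_j-\sum_{j\in J}\kappa_j-3\ge-1+2-3=-2.$$
This contradicts (10). ∎

By Claims 1 and 2 we finish after finitely many steps. This completes Case 2 and proves Theorem B, and with it Theorem A. ∎
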